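# A short proof of the Kirova–Sagdeev two-coloring theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirova and Sagdeev proved that $\mathbb R^n$ with the maximum norm can be two-colored so that no finite set of reals with gaps at most $1$ and diameter at least $5^n$ has a monochromatic isometric copy. We give a self-contained proof of less than a page, with $4\cdot3^{n-1}$ in place of $5^n$. The coloring is explicit, and the only tool is the intermediate value theorem. A small change in the argument extends the result to every finite-dimensional normed space, which answers a question of Kirova and Sagdeev.

## 1. Introduction

For positive reals $\lambda_1,\dots,\lambda_k$, the *baton* $\mathcal B(\lambda_1,\dots,\lambda_k)$ is the set
$$\{0,\ \lambda_1,\ \lambda_1+\lambda_2,\ \dots,\ \lambda_1+\dots+\lambda_k\}\subset\mathbb R .$$
Write $\mathcal B_k=\{0,1,\dots,k\}$. By a *chain* in a normed space we mean an isometric copy $p^0,\dots,p^k$, listed in the natural order, of a baton with all $\lambda_s\le1$. Its *length* is
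$$\|p^k-p^0\|=\sum_{s=1}^k\|p^s-p^{s-1}\|=\sum_{s=1}^k\lambda_s .$$
The points of a chain need not be collinear. We write $\mathbb R^n_\infty$ for $\mathbb R^n$ with the norm $\|x\|=\max_j|x_j|$.

### Previous results

Erdős, Graham, Montgomery, Rothschild, Spencer and Straus [1] showed that every Euclidean space has a two-coloring with no monochromatic copy of $\mathcal B_5$. No fixed $\mathcal B_k$ has this property in the maximum norm: Kupavskii and Sagdeev [4] showed that at least $(1+1/k)^n$ colors are needed to avoid monochromatic copies of $\mathcal B_k$ in $\mathbb R^n_\infty$. Kirova and Sagdeev proved that two colors suffice once the length is large in terms of $n$.

> **Theorem** ([3, Theorem 1]). For every $n\ge 1$ there is a two-coloring of $\mathbb R^n_\infty$ in which no chain of length at least $5^n$ is monochromatic.

Their proof, the only one I know of, takes several pages. It constructs "snake hypersurfaces" as iterated Minkowski sums and establishes four lemmas on their scalings, mutual distances, projections and hyperplane sections. It then runs an induction on the dimension, with cases according to the direction and position of the chain. The authors remark, without proof, that a more careful choice of parameters gives $O(3^n)$.

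They also ask whether every finite-dimensional normed space has a two-coloring with no monochromatic copy of $\mathcal B_k$ for some $k$ [3, Problem 1]. They settle this for strictly convex norms and for polytopal norms, and leave the general case open.

### What is new

The main contribution is a short proof of the following statement.

**Theorem 1.** *For every $n\ge1$ there is a two-coloring of $\mathbb R^n_\infty$ in which no chain of length at least $4\cdot3^{n-1}$ is monochromatic.*

Since $4\cdot3^{n-1}<5^n$ for all $n\ge1$, this contains the Kirova–Sagdeev theorem in every dimension. As in [3], one coloring works for all the batons at once. In particular, it has no monochromatic copy of $\mathcal B_k$ for any $k\ge4\cdot3^{n-1}$. This also proves the $O(3^n)$ bound announced in [3].

Three ideas are retained from [3]: coloring layers of unit thickness alternately, assigning geometrically decreasing scales to the coordinates, and using that some coordinate moves at full speed along a chain. The last observation appeared earlier in [2].

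The new step is to fold every coordinate into the same bounded interval and to define the layers by a single real function. One fixed-point argument on that interval then treats all directions in the same way. It replaces the hypersurfaces, the lemmas about them, and the inductive case analysis.

Section 2 is the complete proof. Section 3 gives the extensions to more colors and to arbitrary norms.

## 2. Proof of Theorem 1

**The coloring.** For $1\le j\le n$ put $r_j=2\cdot3^{n-j}$, and let $M=r_1$. Fold each coordinate into $[0,M]$ by setting
$$y_j(x)=\operatorname{dist}(x_j,\,2M\mathbb Z).$$
Now start at $0$ and, for $j=1,\dots,n$ in turn, walk towards $y_j(x)$, stopping on arrival or after distance $r_j$, whichever comes first. Let $f_j(x)$ be the position after step $j$. That is,
$$f_0=0,\qquad f_j=\max\bigl\{f_{j-1}-r_j,\ \min\{y_j,\ f_{j-1}+r_j\}\bigr\}.\tag{1}$$
*Color $x$ by the parity of $\lfloor f_n(x)\rfloor$.*

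The walk stays in $[0,M]$. Each $f_j$ is $1$-Lipschitz, because the $y_j$ are, and this property is preserved by maxima, minima and adding constants. Summing the step bounds gives
$$|f_n-f_i|\le r_{i+1}+\dots+r_n=\frac{r_i}2-1\qquad(1\le i\le n).\tag{2}$$

Take a chain of length $L\ge4\cdot3^{n-1}=2M$. Join its consecutive points by segments to form a path $P$ of length $L$.

**Step 1: some $y_i$ sweeps across $[0,M]$.** The ends of $P$ are at distance $L$, so they differ by $L$ in some coordinate $x_i$. As $P$ has length $L$, this coordinate changes monotonically and at unit speed along $P$. Its range has length at least $2M$, so it contains an interval $[aM,(a+1)M]$ with $a\in\mathbb Z$. The folding maps this interval isometrically onto $[0,M]$. Hence a part of $P$, traversed in the appropriate direction, is a $1$-Lipschitz curve $\gamma\colon[0,M]\to P$ with
$$y_i(\gamma(t))=t .$$

**Step 2: $f_i$ follows $y_i$ on an interval of length $r_i$.** The function $g=f_{i-1}\circ\gamma$ is a $1$-Lipschitz map of $[0,M]$ into itself. By the intermediate value theorem it has a fixed point $t_0$. Since $r_i\le M$, we can choose $\delta$ so that the interval
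$$J=[t_0-\delta,\,t_0+\delta]\cap[0,M]$$
has length $r_i$. As $|g(t)-t_0|\le|t-t_0|$, the map $g$ sends $J$ into $J$. Therefore $|g(t)-t|\le r_i$ for all $t\in J$. Step $i$ of the walk for $\gamma(t)$ starts at $g(t)$ and heads for $t$, so it arrives:
$$f_i(\gamma(t))=t\qquad\text{for all }t\in J.$$

**Step 3: the color changes.** The two ends of $J$ give two points of $P$ at which $f_i$ differs by $r_i$. By (2), the values of $f_n$ at these points differ by at least $r_i-2(r_i/2-1)=2$. Every point of $P$ is within $1/2$ of a point of the chain, so $f_n$ differs by at least $1$ at some two points of the chain. Thus $\lfloor f_n\rfloor$ is not constant on the chain.

Between consecutive points of the chain, $f_n$ changes by at most $1$, and hence so does $\lfloor f_n\rfloor$. So $\lfloor f_n\rfloor$ changes by exactly $1$ between some two consecutive points, and these have different colors. $\qquad\blacksquare$

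## 3. Two extensions

Kirova and Sagdeev [3, Section 5] suggest a multicolor version of the problem. The same proof covers it.

**Theorem 2.** *For all $n\ge1$ and $m\ge2$ there is an $m$-coloring of $\mathbb R^n_\infty$ in which every chain of length at least $2m\cdot3^{n-1}$ receives all $m$ colors.*

*Proof.* In Section 2 take $r_j=m\cdot3^{n-j}$ and $M=r_1$, and color by $\lfloor f_n\rfloor \bmod m$. The bound in (2) becomes $(r_i-m)/2$. Steps 1 and 2 are unchanged. In Step 3, $f_n$ differs by at least $m$ at two points of $P$, and hence by at least $m-1$ at two points of the chain. Since $\lfloor f_n\rfloor$ changes by at most $1$ between consecutive points, it takes $m$ consecutive integer values on the chain. $\qquad\blacksquare$

The argument does not need a coordinate that moves at full speed. Half speed is enough, and in any finite-dimensional normed space this can be arranged with finitely many linear functionals in place of the coordinates.

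**Theorem 3.** *For all $n\ge1$ and $m\ge2$, every $n$-dimensional real normed space $X$ has an $m$-coloring in which every chain of length at least $2m\cdot7^{5^n}$ receives all $m$ colors.*

*Proof.* Consider sets of unit vectors in the dual space $X^*$ with pairwise distances greater than $1/2$. The balls of radius $1/4$ about the vectors of such a set are disjoint and lie in a ball of radius $5/4$. Comparing volumes, the set has at most $5^n$ elements. Let $\varphi_1,\dots,\varphi_N$ be a maximal such set. Then $N\le5^n$, and every unit functional is within $1/2$ of some $\varphi_i$.

For $1\le j\le N$ put
$$r_j=3m\cdot7^{N-j},\qquad M=r_1,\qquad y_j(x)=\operatorname{dist}(\varphi_j(x),\,2M\mathbb Z).$$
Define $f_0,\dots,f_N$ by (1), and color by $\lfloor f_N\rfloor\bmod m$. As before, each $f_j\colon X\to[0,M]$ is $1$-Lipschitz, and now
$$|f_N-f_i|\le r_{i+1}+\dots+r_N=\frac12\Bigl(\frac{r_i}3-m\Bigr)\qquad(1\le i\le N).\tag{3}$$

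Take a chain of length $L\ge2m\cdot7^{5^n}\ge4M$. Let $P\colon[0,L]\to X$ be the polygonal path through it, parametrized by length. By the Hahn–Banach theorem there is a unit functional $\varphi$ with $\varphi(P(L)-P(0))=L$. Since $\varphi\circ P$ is $1$-Lipschitz, this forces $\varphi(P(s')-P(s))=s'-s$ for all $s<s'$. Choose $i$ with $\|\varphi-\varphi_i\|\le1/2$. Then
$$\varphi_i(P(s')-P(s))\ge\frac{s'-s}2\qquad\text{for all }s<s'.$$
So $\varphi_i$ is strictly increasing along $P$, and its range has length at least $2M$. As in Step 1, a part of $P$ can be parametrized as $\gamma\colon[0,M]\to X$ with $y_i(\gamma(t))=t$. This time $\gamma$ is $2$-Lipschitz.

The $2$-Lipschitz map $g=f_{i-1}\circ\gamma$ of $[0,M]$ into itself has a fixed point $t_0$. Let $J\subset[0,M]$ be an interval of length $r_i/3$ containing $t_0$. For $t\in J$ we have
$$|g(t)-t|\le|g(t)-g(t_0)|+|t_0-t|\le3|t-t_0|\le r_i,$$
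and so $f_i(\gamma(t))=t$. By (3), the values of $f_N\circ\gamma$ at the two ends of $J$ differ by at least $m$. We conclude as in the proof of Theorem 2. $\qquad\blacksquare$

With $m=2$, Theorem 3 answers [3, Problem 1] affirmatively, with $k=4\cdot7^{5^n}$. This bound depends only on the dimension. It therefore also gives a positive answer to the question in [3, Section 5] of whether a single $k$ works for all planar norms whose unit ball is a regular polygon.

## References

[1] P. Erdős, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer and E. G. Straus, *Euclidean Ramsey theorems I*, J. Combin. Theory Ser. A **14** (1973), 341–363.

[2] N. Frankl, A. Kupavskii and A. Sagdeev, *Max-norm Ramsey theory*, European J. Combin. **118** (2024); arXiv:2111.08949.

[3] V. Kirova and A. Sagdeev, *Two-colorings of normed spaces without long monochromatic unit arithmetic progressions*, arXiv:2203.04555 (2022). See also Dokl. Math. **106** (2022), no. 2, 348–350.

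[4] A. Kupavskii and A. Sagdeev, *All finite sets are Ramsey in the maximum norm*, Forum Math. Sigma **9** (2021); arXiv:2008.02008.
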